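# A short proof of the local stability criterion for spatially distributed sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng, Jiang and Sun proved that a matrix with polynomial off-diagonal decay on a doubling graph is bounded below on $\ell^2$ if and only if its local sections are uniformly bounded below at one sufficiently large scale. We give a short, self-contained proof with better constants. We attach a slowly varying unit vector to each vertex and apply the triangle inequality. The proof needs no net, covering lemma, band approximation or translation invariance.

## 1. The theorem

We use the setting of [CJS] and the numbering of its arXiv version. Let $G$ be a connected simple graph with geodesic distance $\rho$ and closed balls $B(x,r)$. Assume that
$$
|B(x,2r)|\le D_0|B(x,r)|,\qquad |B(x,r)|\le D_1(1+r)^d\qquad(x\in G,\ r\ge0),
$$
where $d\ge1$, as in [CJS, (2.5)].

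Let $V$ be a nonempty set. Each $i\in V$ has a nonempty set of pairwise adjacent *anchors* in $G$, and each vertex of $G$ anchors at most $L$ points of $V$. Joining each $i$ to its anchors gives a graph $H$ on $G\sqcup V$, with geodesic distance $\rho_H$.

Let $A=(a(x,i))_{x\in G,\,i\in V}$ satisfy
$$
|a(x,i)|\le(1+\rho_H(x,i))^{-\alpha},\qquad \beta:=\alpha-d>0 .
$$
The statements of [CJS] are homogeneous in $A$, so taking the decay constant (the Jaffard norm) to be $1$ loses nothing. All vector norms are $\ell^2$ norms. The global and local lower bounds of $A$ are
$$
\nu=\inf_{\|c\|=1}\|Ac\|,\qquad
\sigma_N(z)=\inf_{\substack{\|c\|=1\\ \operatorname{supp}c\subset V(z,N)}}\big\|\mathbf 1_{\{x\in G:\ \rho_H(z,x)\le 2N\}}\,Ac\big\| .
$$
Here $z\in G$, $N$ is a positive integer, $V(z,N)=\{i\in V:\rho_H(z,i)\le N\}$, and $\inf\emptyset=\infty$. Put
$$
\kappa_N=N^{-\min(\beta,1)}\times
\begin{cases}
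\frac{4\alpha}{3\beta}+\frac{2(\alpha-1)\beta}{\beta-1},&\beta>1,\\[2pt]
\frac{10(d+1)}3+2d\ln N,&\beta=1,\\[2pt]
\frac{4\alpha}{3\beta}+\frac{4d}{1-\beta},&\beta<1.
\end{cases}
$$

The main theorem of [CJS] is the following stability criterion. (Their reconstruction algorithm is a separate result and is not discussed here.)

**Theorem A** ([CJS, Theorems 6.1, 6.2 and 9.6]).

1. *If $N\ge3$ and $\sigma_N(z)\ge A_0\ge4D_0^2D_1L\,\kappa_N$ for all $z\in G$, then $\nu\ge A_0/(12D_0^2)$.*
2. *The same holds if $z$ only ranges over a set $Z\subset G$ that is maximal subject to the balls $B(z,N/4)$ being disjoint.*
3. *Conversely, if $\nu\ge2D_1\sqrt{L\alpha/\beta}\,N^{-\beta}$, then $\sigma_N(z)\ge\nu/2$ for all $z\in G$.*

We prove a stronger statement. Define
$$
\omega_N=\frac1N+\frac dN\int_1^N t^{-\beta}\,\mathrm dt+\frac d\beta N^{-\beta},
\qquad
\varepsilon_N=2D_1\sqrt{D_0L}\;\omega_N .
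$$

**Theorem 1.** *The matrix $A$ is bounded from $\ell^2(V)$ to $\ell^2(G)$, and for every integer $N\ge1$:*

1. $\nu\ge\inf_{z\in G}\sigma_N(z)-\varepsilon_N$.
2. $\nu\ge\inf_{z\in Z}\sigma_N(z)-2\varepsilon_N$ *whenever every vertex of $G$ is within distance $N/2$ of $Z\subset G$.*
3. $\sigma_N(z)\ge\nu-D_1\sqrt{L\alpha/\beta}\,N^{-\beta}$ *for all $z\in G$.*

**Theorem 1 implies Theorem A.** Evaluating the integral and using $1+d/\beta=\alpha/\beta$ gives
$$
\omega_N\le N^{-\min(\beta,1)}\times
\begin{cases}
\frac\alpha\beta+\frac d{\beta-1},&\beta>1,\\[2pt]
d+1+d\ln N,&\beta=1,\\[2pt]
\frac\alpha\beta+\frac d{1-\beta},&\beta<1.
\end{cases}
$$
Comparing term by term, and using $d<\alpha-1$ when $\beta>1$, we get $\omega_N\le\frac34\kappa_N$. Since $D_0,L\ge1$, the hypothesis on $A_0$ gives $\varepsilon_N\le\frac38A_0$.

In part 1 we therefore get $\nu\ge\frac58A_0$. In part 2, maximality puts every vertex within $N/2$ of $Z$, so $\nu\ge\frac14A_0$. Both bounds exceed $A_0/(12D_0^2)$. Part 3 is immediate. ∎

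## 2. Previous work and what is new

Sun [Su] proved a criterion of this type for convolution-dominated matrices on relatively separated subsets of $\mathbb R^d$. The proof in [CJS] adapts his argument to graphs, and it is the only proof of Theorem A in its full generality that I know. It has four stages:

- Choose a maximal disjoint family of balls and bound the overlap of their dilates (Proposition 2.4).
- Replace $A$ by a band matrix, using an approximation estimate (Proposition 4.2).
- Estimate the commutators of the band matrix with cutoff functions, and sum them using the overlap bound.
- Pass back from the band matrix to $A$.

A parallel literature localizes the lower bound $\nu$ for use in spectral theory. Lindner and Seidel [LS] treated band-dominated operators on $\mathbb Z^d$. Špakula and Willett [SW] treated spaces with Yu's property A [Yu], without the explicit rates of Theorem A. Explicit additive errors are known in the following settings:

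- on $\mathbb Z$, by Chandler-Wilde, Chonchaiya and Lindner [CCL];
- on uniformly discrete subsets of $\mathbb R^d$, by Hege, Moscolari and Teufel [HMT];
- on countable Abelian groups, by Chandler-Wilde, Lindner and Seifert [CLS];
- for finite-range operators on uniformly discrete subsets of doubling groups, by Wittig [Wi], with an extension to unbounded operators in [BLW].

The closest of these is [Wi], which uses tent functions to obtain an $O(1/N)$ error. These quantitative arguments average the translates of one cutoff over an ambient group. No such group is available in Theorem A.

**Borrowed ideas.** Localizing with functions whose squares sum to one is the classical IMS idea [CFKS, Chapter 3], and it is also used in [SW]. Slowly varying unit vectors with bounded supports are a standard formulation of property A. Tessera [Te] made that formulation quantitative, in particular for uniformly doubling spaces.

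**What is new.** The contribution is a shorter proof of Theorem A built from these ideas. We put a tent at *every* vertex and normalize it. The resulting cutoffs have squares summing exactly to one, so there is no net to choose and no overlap to count. We then treat all the cutoffs as one vector. Since two unit vectors are at distance at most $2$, distant matrix entries obey the same estimate as nearby ones, so no band approximation is needed. The first, second and fourth stages above disappear, and the third becomes the triangle inequality in (3) below.

The proof also gives more than Theorem A:

- The multiplicative loss $12D_0^2$ disappears.
- The factor $D_0^2L$ in the threshold becomes $\sqrt{D_0L}$.
- Neither $N\ge3$ nor Assumption 4 of [CJS] (every vertex is near an anchor) is needed.

## 3. Proof of Theorem 1

Choose one anchor $\pi(i)$ for each $i\in V$. The fibres of $\pi:V\to G$ have at most $L$ points. Extended by the identity on $G$, the map $\pi$ sends each edge of $H$ to an edge or a vertex of $G$. Also $i$ is adjacent to $\pi(i)$. Hence
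$$
\rho(x,\pi(i))\le\rho_H(x,i)\le\rho(x,\pi(i))+1. \tag{1}
$$

### Step 1. Normalized tents vary slowly

Fix an integer $n\ge1$. For $x\in G$ define $f_x,u_x\in\ell^2(G)$ by
$$
f_x(z)=\max(n-\rho(x,z),0),\qquad u_x=f_x/\|f_x\| .
$$
We claim that
$$
\|u_x-u_y\|\le2\sqrt{D_0}\,\min\big(1,\rho(x,y)/n\big). \tag{2}
$$

Let $x,y$ be adjacent. Then $|f_x-f_y|\le\mathbf 1_{B(x,n)}$, while $f_x\ge n/2$ on $B(x,n/2)$. By doubling,
$$
\|f_x-f_y\|\le|B(x,n)|^{1/2}\le\sqrt{D_0}\,|B(x,n/2)|^{1/2}\le\frac{2\sqrt{D_0}}n\|f_x\| .
$$
By symmetry we may assume $\|f_x\|\le\|f_y\|$. The identity
$$
\|f_x-f_y\|^2=(\|f_x\|-\|f_y\|)^2+\|f_x\|\,\|f_y\|\,\|u_x-u_y\|^2
$$
then gives $\|u_x-u_y\|\le\|f_x-f_y\|/\|f_x\|\le2\sqrt{D_0}/n$. For general $x,y$, sum along a geodesic and use the trivial bound $\|u_x-u_y\|\le2$. This proves (2).

### Step 2. From local to global

**Lemma 2.** *Let $m\ge0$. Suppose that $\|Ab\|\ge m\|b\|$ whenever $b$ is supported in one of the sets $\{i:\rho(z,\pi(i))<n\}$, $z\in G$. Then every finitely supported $c$ satisfies*
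$$
m\|c\|\le\|Ac\|+2\sqrt{D_0}\,\big\|W_n|c|\big\|,
\qquad
W_n(x,i):=|a(x,i)|\min\big(1,\rho(x,\pi(i))/n\big).
$$

*Proof.* For $x\in G$ consider the vector in $\ell^2(G)$
$$
F(x):=\sum_i a(x,i)c(i)\,u_{\pi(i)}
=(Ac)(x)\,u_x+\sum_i a(x,i)c(i)\,(u_{\pi(i)}-u_x). \tag{3}
$$
Its $z$-th coordinate is $(Ac_z)(x)$, where $c_z(i)=c(i)\,u_{\pi(i)}(z)$. The hypothesis applies to each $c_z$, and each $u_{\pi(i)}$ is a unit vector. Therefore
$$
\sum_x\|F(x)\|^2=\sum_z\|Ac_z\|^2\ge m^2\sum_z\|c_z\|^2=m^2\|c\|^2 .
$$
On the other hand, (2) and (3) give $\|F(x)\|\le|(Ac)(x)|+2\sqrt{D_0}\,(W_n|c|)(x)$. Take the $\ell^2$ norm in $x$. ∎

### Step 3. The size of the error

Fix $x\in G$ and list the vertices $y_1,y_2,\dots$ in order of nondecreasing distance from $x$. The growth bound gives $k\le D_1(1+\rho(x,y_k))^d$. So every nonincreasing function $g\ge0$ on $(0,\infty)$ satisfies
$$
\sum_{y\in G}g(1+\rho(x,y))\le\sum_{k\ge1}g\big((k/D_1)^{1/d}\big)\le D_1d\int_0^\infty g(t)\,t^{d-1}\,\mathrm dt. \tag{4}
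$$

Let $g(t)$ equal $1/N$ on $(0,1]$, $t^{1-\alpha}/N$ on $[1,N]$, and $t^{-\alpha}$ on $[N,\infty)$. This function is nonincreasing because $\alpha>1$. The right side of (4) equals $D_1\omega_N$, and (1) gives $W_N(x,i)\le g(1+\rho(x,\pi(i)))$. Thus $W_N$ has column sums at most $D_1\omega_N$ and row sums at most $LD_1\omega_N$.

A nonnegative matrix with row sums at most $R$ and column sums at most $C$ has norm at most $\sqrt{RC}$. This is Schur's test, proved by Cauchy–Schwarz in each row. Hence
$$
\|W_N\|\le\sqrt L\,D_1\omega_N. \tag{5}
$$
For $N=1$ we also have $|a(x,i)|\le g(1+\rho(x,\pi(i)))$, so the same argument shows that $A$ is bounded. In particular, $\nu$ can be computed on finitely supported vectors.

### Conclusion

*Part 1.* If $\rho(z,\pi(i))<N$, then $i\in V(z,N)$ by (1). Deleting rows can only decrease $\|Ab\|$, so Lemma 2 applies with $n=N$ and $m=\inf_G\sigma_N$. By (5), $m\le\nu+\varepsilon_N$.

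*Part 2.* Take $n=\lceil N/2\rceil$. Given $z\in G$, choose $z'\in Z$ with $\rho(z,z')\le N/2$. If $\rho(z,\pi(i))<n$, then $\rho(z',\pi(i))\le N/2+n-1<N$, so $i\in V(z',N)$. Thus Lemma 2 applies with $m=\inf_Z\sigma_N$. Since $W_n\le2W_N$ entrywise, $m\le\nu+2\varepsilon_N$.

*Part 3.* Let $E$ be the block of $A$ with columns $V(z,N)$ and rows $\{x:\rho_H(z,x)>2N\}$. Then $\sigma_N(z)\ge\nu-\|E\|$. By (1), $E$ has at most $LD_1(N+1)^d$ columns. Its entries have $\rho_H(x,i)>N$, so (4) with $g(t)=\max(t,N+1)^{-2\alpha}$ bounds the squared norm of each column. Bounding $\|E\|$ by the Hilbert–Schmidt norm gives
$$
\|E\|^2\le LD_1(N+1)^d\cdot D_1\frac{2\alpha}{2\alpha-d}(N+1)^{d-2\alpha}
\le D_1^2\,\frac{L\alpha}\beta\,N^{-2\beta}.
$$
This proves Theorem 1, and with it Theorem A. ∎

## 4. Two complements

Neither complement is used above.

### The order of the error is sharp

Example 6.3 of [CJS] shows that the error cannot be of smaller order than $1/N$. The slower rates $N^{-1}\log N$ for $\beta=1$ and $N^{-\beta}$ for $\beta<1$ are also necessary.

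**Proposition 3.** *Let $G=\mathbb Z$ and $d=1$, and let $V$ be a copy of $\mathbb Z$ with $i$ anchored only at $i$. For each $\alpha>1$ there are a matrix $A$ as in Section 1 and a constant $c_\alpha>0$ such that $\nu=0$ and $\sigma_N(z)\ge c_\alpha\omega_N$ for all $z$ and $N$.*

*Proof.* Let $h(w)=\sum_{k\ge1}k^{-\alpha}(1-w^k)$ and let $U$ be the shift on $\ell^2(\mathbb Z)$. The matrix $A=h(U)/(3^\alpha\zeta(\alpha))$ has the required decay. Since $h$ is continuous on the unit circle and $h(1)=0$, we have $\nu=0$.

The set $V(z,N)$ is an interval of $M=2N-1$ points. The rows in the definition of $\sigma_N(z)$ include this interval. It therefore suffices to bound from below the square block $h(J)$, where $J$ is the nilpotent $M\times M$ shift.

As power series, write
$$
h(w)=(1-w)\sum_{k\ge0}t_kw^k,\qquad \frac1{h(w)}=\sum_{j\ge0}b_jw^j .
$$
Then $t_k=\sum_{l>k}l^{-\alpha}\ge(k+1)^{-\beta}/\beta$. Expanding $1/h$ as a geometric series shows that $b_j\ge0$. Comparing coefficients gives $\sum_{j+k=l}b_jt_k=1$ for every $l\ge0$, so $(\sum_{j<M}b_j)(\sum_{k<M}t_k)\le2M$. Consequently
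$$
\|h(J)^{-1}\|^{-1}\ge\Big(\sum_{j<M}b_j\Big)^{-1}\ge\frac1{4\beta N}\sum_{k=1}^Nk^{-\beta}.
$$
Finally, $\omega_N\le(2+1/\beta)N^{-1}\sum_{k=1}^Nk^{-\beta}$ when $d=1$. ∎

### Doubling can be dropped at a logarithmic cost

Step 1 uses only the single ratio $D=\sup_x|B(x,n)|/|B(x,n/2)|$. Replace the tent by
$$
f_x(z)=\max\big(q^{\,n-\rho(x,z)}-1,\,0\big),\qquad q^{n/2}=1+\sqrt D .
$$
Then $\|f_x\|^2\ge D|B(x,n/2)|\ge|B(x,n)|$. For adjacent $x,y$ we have $|f_x-f_y|\le(q-1)(f_x+\mathbf 1_{B(x,n)})$, and so $\|f_x-f_y\|\le2(q-1)\|f_x\|$. As in Step 1,
$$
\|u_x-u_y\|\le2\min(q-1,1)\le2\log_2q=\frac4n\log_2(1+\sqrt D).
$$
Thus $2\sqrt{D_0}$ may be replaced by $4\log_2(1+\sqrt D)$ in (2) and in Lemma 2. Polynomial growth alone gives $D\le D_1(1+n)^d$. Hence Theorem 1 holds without the doubling assumption if $\varepsilon_N$ is replaced by
$$
4D_1\sqrt L\;\omega_N\log_2\Big(1+\sqrt{D_1(1+N)^d}\Big),
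$$
which still tends to $0$. A logarithm of the volume appears in the same way in Tessera's estimates for property A [Te].
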